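\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm i}
\newcommand{\ul}{\underline}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}

\title[Convergence to normal forms by majorants]{Convergence to normal forms of integrable PDEs by majorants on polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an infinite family of analytic vector fields on a Hilbert space of sequences, formally completely integrable at a common fixed point. Bambusi and Stolovitch proved, by a rapid convergence scheme, that such a family can be put in normal form by an analytic change of coordinates. We give a short proof of their theorem, consisting of a single induction on the degree. The majorant series are evaluated on infinite dimensional polydiscs adapted to the nonlinearity, and on these no derivative is lost. In the Hamiltonian case we also recover Birkhoff coordinates.
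\end{abstract}

\maketitle

\section{Introduction}

Let $X^i=E^i+F^i$, $i\geq1$, be commuting analytic vector fields near the origin of a Hilbert space of sequences, with $E^i$ linear and diagonal and $F^i$ of higher order. The family is in \emph{normal form} if each $X^i$ commutes with each $E^j$. The normal form is \emph{completely integrable} if moreover $X^i=E^i+\sum_j a_{ij}E^j$, where the $a_{ij}$ are first integrals of all the linear fields. The problem is to decide whether a family which can be brought to this form by a formal transformation can also be brought to it by an analytic one.

In finite dimension, positive answers go back to R\"ussmann \cite{Rus} and Bruno \cite{Bru} for a single field. Integrable systems were treated by Vey \cite{Vey}, Ito \cite{Ito} and Zung \cite{Zun}, and general commuting families by Stolovitch \cite{Sto}. Romanovski and Walcher \cite{RW} recently gave an elementary proof of Stolovitch's theorem along the lines of Bruno's iteration. In infinite dimension, Kuksin and Perelman \cite{KP} extended Vey's theorem and applied it to KdV; see \cite{BM,Mas} for the Toda lattice and NLS. Bambusi and Stolovitch \cite{BS} then obtained a convergence theorem which needs no symplectic structure, and deduced from it the result of \cite{KP}. Their proof, the only one we know, is a Newton scheme. At each step one solves a nonlinear cohomological equation, estimates the Lie series of the solution, and controls the normal form and its differential on a smaller ball.

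The aim of this article is to prove the theorem of \cite{BS} by a direct estimate of one formal conjugacy. The difficulty is that the coefficients $a_{ij}$ enter the conjugacy equation, so that $\sum_i|a_{ij}|$ must be kept small uniformly in $j$. The equation controls only the products $a_{ij}z_j$. On a ball of the Hilbert space, dividing by $z_j$ costs a derivative. On a polydisc $\{|z_k|\leq\zeta_k\}$ it just divides the majorant by $\zeta_j$, which is harmless if the $j$-th component of the nonlinearity is small compared with $\zeta_j$, for every $j$. Our main observation is that \emph{every point near the origin lies in a polydisc with this property} (Lemma \ref{polydisc}). On such a polydisc the convergence follows from a short induction (Lemma \ref{induction}).

The other ingredients are known. The conjugacy we estimate is the one without resonant terms, Bruno's distinguished transformation \cite{Bru}. Direct majorant proofs for integrable normal forms in finite dimension were given by Moser \cite{Mos} and Moser and Webster \cite{MW} for a single map. They were extended to finitely many commuting maps by Gong and Stolovitch \cite{GS}, whose argument is the closest in spirit to ours. From \cite{BS} we take the idea of projecting on the joint eigenspaces of the $E^i$ and adding the equations over $i$, so that the divisor is the $\ell^1$ norm of the eigenvalue. No result of \cite{BS} is used.

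The transformation obtained in this way need not be canonical when the fields are Hamiltonian. Section \ref{ham}, which plays no role in the proof of the main theorem, shows how to correct it.

\section{Main results}

\subsection{Families of normally analytic vector fields}

We work in the setting of \cite{BS}. Let $\mathbb Z^*=\mathbb Z\setminus\{0\}$ and fix weights $w^{(2)}_j\geq w^{(1)}_j>0$, $j\geq1$. The Hilbert spaces $H\supset H^+$ consist of the complex sequences $z=(z_k)_{k\in\mathbb Z^*}$ for which, respectively,
\[
\|z\|^2:=\sum_k w^{(1)}_{|k|}|z_k|^2<\infty,\qquad
\|z\|_+^2:=\sum_k w^{(2)}_{|k|}|z_k|^2<\infty .
\]
We write $B_r$ for the open ball of radius $r$ in $H$ and $e_k$ for the coordinate vectors. Inequalities between sequences are meant componentwise. Both norms are increasing functions of $|z|:=(|z_k|)_k$, and $\|z\|\leq\|z\|_+$.

A formal series is an expression $f=\sum_Qc_Qz^Q$, where $Q=(q_k)_{k\in\mathbb Z^*}$ runs over the finitely supported multi-indices. The degree of $z^Q$ is $|Q|=\sum_kq_k$. The \emph{majorant} of $f$ is $\ul f:=\sum_Q|c_Q|z^Q$. A formal vector field is a sequence $Y=\sum_kY_ke_k$ of formal series, and $\ul Y$ is defined componentwise. For $\zeta\geq0$ the entries of $\ul Y(\zeta)$ are well defined in $[0,\infty]$ and increase with $\zeta$. We set
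\[
\|\ul Y\|_r:=\sup\{\|\ul Y(\zeta)\|_+\ :\ \zeta\geq0,\ \|\zeta\|\leq r\}.
\]

\begin{definition}
The field $Y$ is \emph{normally analytic} in $B_r$ if $\ul Y$ is an analytic map from $B_r$ to $H^+$. Normally analytic functions are defined in the same way. A family $\bF=\{F^i\}_{i\geq1}$ is \emph{summable} in $B_r$ if $\ul\bF:=\sum_i\ul{F^i}$ is normally analytic in $B_r$.
\end{definition}

It is a standard fact that $Y$ is normally analytic in $B_r$ as soon as $\|\ul Y\|_r<\infty$; see Lemma \ref{analytic}.

\subsection{Normal forms}

The linear fields are
\[
E^i(z):=z_ie_i-z_{-i}e_{-i}=\sum_k\mu^i_kz_ke_k,\qquad \mu^i_k:=\delta_{i,k}-\delta_{i,-k},\qquad i\geq1 .
\]
The \emph{weight} of the monomial $z^Qe_k$ is the finitely supported integer sequence $\lambda$ given by $\lambda_i=q_i-q_{-i}-\mu^i_k$. We put $|\lambda|:=\sum_i|\lambda_i|$. Let $Y_\lambda$ be the part of $Y$ of weight $\lambda$, and $Y_{\lambda,k}$ its $k$-th component. Then
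\begin{equation}\label{weight}
(DY_\lambda\,E^j)_k=(\lambda_j+\mu^j_k)\,Y_{\lambda,k},\qquad [E^j,Y_\lambda]=\lambda_jY_\lambda .
\end{equation}
The part of weight zero is denoted by $Y^{res}$. We call $Y$ \emph{resonant} if $Y=Y^{res}$ and \emph{nonresonant} if $Y^{res}=0$.

A series $a$ is \emph{invariant} if $E^j(a)=0$ for all $j$, that is, if it is a series in the products $z_jz_{-j}$. Multiplication by an invariant series preserves weights. A field $Y$ is resonant if and only if each $Y_k$ is $z_k$ times an invariant series.

A \emph{formal transformation} is a series $\psi=\id+(\text{terms of degree}\geq2)$.

\begin{definition}
A family $\{E^i+N^i\}_{i\geq1}$ is a \emph{completely integrable normal form} if $N^i=\sum_{j\geq1}a_{ij}E^j$, where the $a_{ij}$ are invariant and have no constant term. It is analytic if the $a_{ij}$ are normally analytic. A family $\{X^i\}$ is \emph{formally completely integrable} if it is formally conjugate to such a normal form, that is, if
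\begin{equation}\label{conj}
D\psi\,\Big(E^i+\sum_{j\geq1}b_{ij}E^j\Big)=X^i\circ\psi,\qquad i\geq1,
\end{equation}
for a formal transformation $\psi$ and invariant series $b_{ij}$ without constant term.
\end{definition}

\begin{remark}
Equation \eqref{conj} is an identity between coefficients. On the left these are finite sums, since every monomial of $D\psi\,E^j$ contains $z_j$ or $z_{-j}$. On the right they are infinite sums, and we ask only that they converge absolutely. If $X^i-E^i$ is normally analytic, this is automatic when the coefficient of each $z^Q$ in $\psi$ is a vector of $H$, because only finitely many of these vectors contribute to a given term. In particular it holds when the homogeneous parts of $\psi$ are continuous polynomials on $H$, which is the usual meaning of a formal series on a Banach space. In \cite{BS} the conjugacy is written as a Lie series $\exp(\mathrm{ad}_U)$, with the convergence of the sums defining the brackets left implicit. Our $\psi$ is then the formal time one map of $U$.
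\end{remark}

\begin{theorem}[Bambusi--Stolovitch]\label{main}
Let $X^i=E^i+F^i$, $i\geq1$, and assume that
\begin{itemize}
\item[1.] $\bF=\{F^i\}$ is a summable family of normally analytic vector fields;
\item[2.] there are $c_0,r_0>0$ such that $\|\ul\bF\|_r\leq c_0r^2$ for all $r\leq r_0$;
\item[3.] $\{X^i\}$ is formally completely integrable.
\end{itemize}
Put $r_*:=\min\{r_0/16,\ 1/(512c_0)\}$. Then there is an analytic coordinate transformation $\cT:\cU\to H$, defined on an open set $\cU\supset B_{r_*}$, such that
\[
\cT_*X^i=E^i+N^i,\qquad i\geq1,
\]
is an analytic completely integrable normal form, with $\bN=\{N^i\}$ summable in $B_{r_*}$. For all $r<r_*$ one has
\begin{itemize}
\item[i.] $\|\ul\bN\|_r\leq16c_0r^2$,
\item[ii.] $\sup_{\|z\|\leq r}\|z-\cT(z)\|_+\leq128c_0r^2$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement in \cite{BS} lists two more assumptions. The first is the absence of small divisors, which holds for the fields $E^i$ because the weights are integer sequences. The second is $[X^i,X^j]=0$. We do not need it, and it follows from the conclusion.
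\end{remark}

For the Hamiltonian case suppose that $\inf_jw^{(1)}_j>0$, so that the symplectic form $\omega:=\im\sum_{k\geq1}dz_{-k}\wedge dz_k$ is continuous on $H$.

\begin{corollary}\label{birkhoff}
If the fields $X^i$ of Theorem \ref{main} are Hamiltonian, then its conclusions hold, with other constants, for a canonical transformation $\cT$. If $\cH$ is an analytic first integral of all the $X^i$, then $\cH\circ\cT^{-1}$ depends only on the products $z_jz_{-j}$.
\end{corollary}

\section{Proof of the main theorem}

\subsection{The conjugacy equation}

We first remove the resonant terms from the formal conjugacy.

\begin{lemma}\label{formal}
Let $(\psi,b_{ij})$ solve \eqref{conj}. For every resonant formal transformation $\sigma$, the pair $(\psi\circ\sigma,\,b_{ij}\circ\sigma)$ is again a solution. One can choose $\sigma$ so that $\psi\circ\sigma-\id$ is nonresonant.
\end{lemma}

\begin{proof}
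Each $\sigma_k$ is $z_k$ times an invariant series, so substituting $\sigma$ multiplies every monomial by an invariant series. Hence $Y\circ\sigma$ is defined for every $Y$, and each of its coefficients is a finite combination of those of $Y$. Moreover invariant series remain invariant, and $(Y\circ\sigma)_\lambda=Y_\lambda\circ\sigma$. By \eqref{weight} this gives $D(\psi\circ\sigma)E^j=(D\psi\,E^j)\circ\sigma$. The first claim now follows by substituting $\sigma$ in \eqref{conj}; on the right this only rearranges absolutely convergent sums.

Write $\psi^{res}=\id+P$. The equation $\sigma=\id-P\circ\sigma$ determines, degree by degree, a resonant formal transformation $\sigma$. For this choice $(\psi\circ\sigma)^{res}=\psi^{res}\circ\sigma=\id$.
\end{proof}

From now on $(\phi,a_{ij})$ is a solution of \eqref{conj} with $\phi=\id+u$ and $u$ nonresonant. Put $N^i:=\sum_ja_{ij}E^j$ and $R^i:=F^i\circ\phi$. Then \eqref{conj} reads
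\[
N^i+[E^i,u]+\sum_ja_{ij}\,Du\,E^j=R^i .
\]
Separating the weights and using \eqref{weight}, we get
\begin{align}
N^i&=(R^i)^{res},\label{res}\\
\lambda_i\,u_{\lambda,k}&=R^i_{\lambda,k}-\sum_j(\lambda_j+\mu^j_k)\,a_{ij}\,u_{\lambda,k},\qquad\lambda\neq0.\label{nres}
\end{align}

\subsection{Adapted polydiscs}

Let $r_1:=\min\{r_0/4,\ 1/(128c_0)\}=4r_*$.

\begin{lemma}\label{polydisc}
Let $G$ be a vector field with nonnegative coefficients such that $\|G\|_r\leq c_0r^2$ for all $r\leq r_0$. If $\|z\|\leq r$ with $0<r\leq r_1$, there is a sequence $\zeta$ such that
\[
\zeta_k>|z_k|\ \text{ for all }k,\qquad\|\zeta\|\leq2r,\qquad G(2\zeta)\leq\tfrac14\zeta .
\]
\end{lemma}

\begin{proof}
Choose $\xi$ with $\xi_k>|z_k|$ for all $k$ and $\|\xi\|\leq\frac32r$. Define
\[
\zeta^{(0)}:=\xi,\qquad\zeta^{(n+1)}:=\xi+4G(2\zeta^{(n)}).
\]
Since $G$ is increasing, the $\zeta^{(n)}$ increase with $n$. If $\|\zeta^{(n)}\|\leq2r$, then $\|\zeta^{(n+1)}\|\leq\frac32r+64c_0r^2\leq2r$. By monotone convergence, the componentwise limit $\zeta$ satisfies $\|\zeta\|\leq2r$ and $\zeta=\xi+4G(2\zeta)$.
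\end{proof}

\subsection{Induction on the degree}

\begin{lemma}\label{induction}
Let $\zeta$ have strictly positive entries, and assume that $g:=\ul\bF(2\zeta)\leq\frac14\zeta$. Then
\[
\ul u(\zeta)\leq2g,\qquad\ul\bN(\zeta)\leq g,\qquad\sum_i\ul{a_{ij}}(\zeta)\leq\tfrac14\quad\text{for all }j .
\]
\end{lemma}

\begin{proof}
For $f=\sum c_Qz^Q$ put $\tr fd:=\sum_{|Q|\leq d}|c_Q|\zeta^Q$, and use the same notation componentwise for vector fields. This quantity is subadditive, and $\tr Yd=\sum_\lambda\tr{Y_\lambda}d$. If $p\geq2$ and $f_1,\dots,f_p$ have no constant term, then
\begin{equation}\label{product}
\tr{f_1\cdots f_p}d\leq\tr{f_1}{d-1}\cdots\tr{f_p}{d-1}.
\end{equation}

We show by induction that $\tr ud\leq2g$ for all $d$. We have $\tr u1=0$. Let $d\geq2$ and suppose that $\tr u{d-1}\leq2g$, so that $\tr\phi{d-1}\leq\zeta+2g\leq2\zeta$. By assumption 2, the monomials of $F^i$ have degree at least two. Hence \eqref{product} gives
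\begin{equation}\label{estR}
\sum_i\tr{R^i}d\leq\ul\bF\big(\tr\phi{d-1}\big)\leq g .
\end{equation}
By \eqref{res}, we also have $\sum_i\tr{N^i}d\leq g\leq\frac14\zeta$. The $j$-th component of $N^i$ is $a_{ij}z_j$, so dividing by $\zeta_j$ we obtain
\begin{equation}\label{esta}
\sum_i\tr{a_{ij}}{d-1}\leq\tfrac14\qquad\text{for all }j\geq1 .
\end{equation}
Now apply $\tr\cdot d$ to \eqref{nres} and sum over $i$. By \eqref{product} and \eqref{esta},
\[
|\lambda|\,\tr{u_{\lambda,k}}d\leq\sum_i\tr{R^i_{\lambda,k}}d+\frac14\sum_j|\lambda_j+\mu^j_k|\ \tr{u_{\lambda,k}}{d-1}.
\]
Here $|\lambda|\geq1$ and $\sum_j|\lambda_j+\mu^j_k|\leq|\lambda|+1\leq2|\lambda|$. Divide by $|\lambda|$ and sum over $\lambda\neq0$. Since $u$ is nonresonant, \eqref{estR} yields
\[
\tr ud\leq g+\tfrac12\tr u{d-1}\leq2g .
\]
This completes the induction. The three bounds follow by letting $d\to\infty$.
\end{proof}

\subsection{End of the proof}\label{end}

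Let $\|z\|\leq r\leq r_1$ and take the sequence $\zeta$ given by Lemma \ref{polydisc} for $G=\ul\bF$. Then $|z|\leq\zeta$ and $\|\ul\bF(2\zeta)\|_+\leq c_0(4r)^2$. Therefore Lemma \ref{induction} gives
\begin{equation}\label{final}
\|\ul u\|_r\leq32c_0r^2,\qquad\|\ul\bN\|_r\leq16c_0r^2,\qquad r\leq r_1,
\end{equation}
together with $\ul{a_{ij}}(|z|)\leq\frac14$. Thus $u$ and the $a_{ij}$ are normally analytic in $B_{r_1}$, the family $\bN$ is summable there, and i.\ holds. The formal identity $D\phi\,(E^i+N^i)=X^i\circ\phi$ is true at the finitely supported points of $B_{r_1}$, where all the series converge absolutely. By density it is true in $B_{r_1}$.

It remains to invert $\phi$. Cauchy's inequality and \eqref{final} give
\begin{equation}\label{cauchy}
\|Du(y)\|_{H\to H^+}\leq128c_0\|y\|\leq\tfrac12,\qquad y\in B_{2r_*}.
\end{equation}
So $\phi$ is an analytic diffeomorphism of $B_{2r_*}$ onto an open set $\cU$. Let $\cT$ be its inverse; then $\cT_*X^i=E^i+N^i$. For $\|z\|<r_*$, the map $y\mapsto z-u(y)$ is a contraction of the ball $\{\|y\|\leq2\|z\|\}$. Hence $z\in\cU$ and $\|\cT(z)\|\leq2\|z\|$. Finally
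\[
\|z-\cT(z)\|_+=\|u(\cT(z))\|_+\leq128c_0\|z\|^2,
\]
which is ii. \qed

\section{The Hamiltonian case}\label{ham}

We prove Corollary \ref{birkhoff} by composing $\phi$ with a resonant transformation. Correcting a convergent noncanonical normalization afterwards is a classical device \cite{Mos}, and averaging over the infinite torus is used as in \cite{KP}. The idea of obtaining Darboux coordinates by linearizing a Liouville field is also known; see \cite{Mei}.

\begin{lemma}\label{invariant}
Let $\{E^i+N^i\}$ be a normal form as in Theorem \ref{main}, and let $\Omega$ be an analytic function or $2$-form near the origin. If $L_{E^i+N^i}\Omega=0$, then $L_{E^i}\Omega=0$.
\end{lemma}

\begin{proof}
Since $[E^i,N^i]=0$, the operator $L_{E^i+N^i}$ also annihilates $L_{E^i}\Omega$. If $L_{E^i}\Omega\neq0$, its homogeneous part of lowest degree therefore lies in both the kernel and the range of $L_{E^i}$. This is impossible, because $L_{E^i}$ acts diagonally on monomials.
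\end{proof}

\begin{proof}[Proof of Corollary \ref{birkhoff}]
The form $\Omega:=\phi^*\omega$ is preserved by the fields $E^i+N^i$. By Lemma \ref{invariant} it is invariant under the torus action $z_{\pm j}\mapsto e^{\pm\im\theta_j}z_{\pm j}$, $j\geq1$. The Euler field $Z(z):=z$ satisfies $L_Z\omega=2\omega$. Hence $L_{Z+V}\Omega=2\Omega$, where
\[
V:=\phi^*Z-Z=(1+Du)^{-1}(u-Du\,Z).
\]
The torus action multiplies $V_\lambda$ by $e^{\im\lambda\cdot\theta}$. Averaging with respect to Haar measure, we get
\begin{equation}\label{liouville}
L_{Z+W}\Omega=2\Omega,\qquad W:=V^{res}.
\end{equation}
The Neumann series gives $\ul W(\xi)\leq\ul V(\xi)\leq\sum_{n\geq1}(D\ul u(\xi))^n\xi$ for small $\xi\geq0$. Since \eqref{cauchy} holds for $\ul u$ as well, $\|\ul W\|_r=O(r^2)$.

We look for $\rho=\id+v$ with $\rho^*(Z+W)=Z$, that is, $Dv\,Z-v=W\circ\rho$. In degree $d\geq2$ the left side is $d-1$ times the part of $v$ of degree $d$. So this equation determines $v$ recursively, and $v$ is resonant. Take $\zeta$ from Lemma \ref{polydisc} for $G=\ul W$, with the corresponding constants. By \eqref{product} and induction on $d$,
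\[
\tr vd\leq\ul W\big(\zeta+\tr v{d-1}\big)\leq\ul W(2\zeta)\leq\tfrac14\zeta .
\]
Hence $\|\ul v\|_r=O(r^2)$ and $\rho$ is analytic.

Put $\tilde\phi:=\phi\circ\rho$. Pulling back \eqref{liouville} by $\rho$ gives $L_Z\tilde\phi^*\omega=2\tilde\phi^*\omega$. On $2$-forms with homogeneous coefficients of degree $d$, the operator $L_Z$ is multiplication by $d+2$. Thus $\tilde\phi^*\omega$ is constant, and it equals its value $\omega$ at the origin.

By Lemma \ref{formal}, $\tilde\phi^*X^i=E^i+\tilde N^i$ with $\tilde N^i=\sum_j(a_{ij}\circ\rho)E^j$. For $\xi\geq0$ we have $\ul\rho(\xi)\geq\xi$, and therefore $\sum_i\ul{\tilde N^i}(\xi)\leq\ul\bN(\ul\rho(\xi))$. Also $\tilde\phi-\id=v+u\circ\rho$. So \eqref{final} holds for $\tilde\phi-\id$ and $\{\tilde N^i\}$ with other constants, and $\cT:=\tilde\phi^{-1}$ is obtained as in Subsection \ref{end}. The last assertion is Lemma \ref{invariant} applied to $\cH\circ\tilde\phi$.
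\end{proof}

\appendix
\section{A technical lemma}

We include the proof of the following standard fact (compare \cite{BBP}).

\begin{lemma}\label{analytic}
If $\|\ul Y\|_r<\infty$, then $Y$ and $\ul Y$ are analytic maps from $B_r$ to $H^+$, and $\|Y(z)\|_+\leq\|\ul Y(|z|)\|_+$. The same holds for scalar series.
\end{lemma}

\begin{proof}
Enumerate the monomials of $Y$. The partial sums are polynomials whose value at $z$ is dominated componentwise by $\ul Y(|z|)\in H^+$. They are therefore uniformly bounded on $B_r$, and they converge in $H^+$ at each point by dominated convergence. By Vitali's theorem the limit is analytic on every complex line. Being bounded, it is analytic in $B_r$. The homogeneous part of degree $d$ is bounded by $(\|z\|/r)^d\|\ul Y\|_r$, so the expansion by degree converges uniformly on smaller balls. The same argument applies to $\ul Y$ and to scalar series.
\end{proof}

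\end{document}
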